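\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On modular invariant representations of affine Lie superalgebras]{On modular invariant representations of\\ affine Lie superalgebras, boundary levels,\\ and odd reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
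\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}


\begin{abstract}
In 1988 Kac and Wakimoto posed the problem of classifying the modular invariant representations of affine Lie algebras and superalgebras. In the presence of isotropic roots, the natural candidates usually have mock modular characters. For the affinizations of $\fsl(m|n)$, $m\neq n$, and $\osp(2m|2n)$ we determine all irreducible highest weight modules of non-critical level that are modular invariant, with no integrability assumption. For $\fsl(m|n)$ they are exactly the boundary admissible modules. For $\osp(2m|2n)$ there are further families, but the shifted level has bounded numerator.
\end{abstract}

\maketitle

\tableofcontents

\section{The introduction}

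Characters of affine Lie superalgebras are a standard source of Appell functions and mock theta functions \cite{KW94,KW01,KW14}. A few of them are nevertheless true Jacobi forms. We determine which ones for $\fsl(m|n)$, $m\neq n$, and $\osp(2m|2n)$. For these series this solves, at all non-critical levels, the classification problem of Kac and Wakimoto \cite{KW88}.

Section \ref{ss:char} fixes the notation and defines modular invariance. Section \ref{ss:known} reviews earlier work. Sections \ref{ss:odd} and \ref{ss:KL} recall what we need about odd reflections and about characters of affine Lie algebras.

\subsection{Characters of highest weight modules}\label{ss:char}

Throughout, $\g$ is either $\fsl(m|n)$ with $m>n\ge1$, or $\osp(2m|2n)$ with $m,n\geq 1$ and $(m,n)\neq(1,1)$. Recall that $\osp(2|2)\cong\fsl(2|1)$. Take an orthogonal basis $\eps_1,\dots,\eps_m,\phi_1,\dots,\phi_n$ with $(\eps_i,\eps_i)=1$ and $(\phi_j,\phi_j)=-1$. The roots are as follows, with $i\neq j$ in the even ones.
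\[
\begin{array}{c|c|c|c}
\g&\text{even}&\text{odd}&h^\vee\\ \hline
\fsl(m|n)&\eps_i-\eps_j,\ \phi_i-\phi_j&\pm(\eps_i-\phi_j)&m-n\\
\osp(2m|2n)&\pm\eps_i\pm\eps_j,\ \pm\phi_i\pm\phi_j,\ \pm2\phi_j&\pm\eps_i\pm\phi_j&2m-2n-2
\end{array}
\]
We identify the Cartan subalgebra $\h$ with the span of the roots. Let $r=\dim\h$, let $Q$ be the root lattice, and let $P$ be its dual.

Let $\hat\g$ be the untwisted affinization, with Cartan subalgebra $\hat\h$ and real roots $\alpha+s\delta$. For a weight $\mu=k\Lambda_0+\bar\mu-E\delta$ of level $k$ we have $(\mu,\mu)=(\bar\mu,\bar\mu)-2kE$. With $q=e^{2\pi i\tau}$ we put
\[
e^\mu:=q^{E}e^{2\pi i(\bar\mu,z)},\qquad \mu(\xi):=(\bar\mu,\xi)-E\qquad(\tau\in\HH,\ z\in\h,\ \xi\in\h_\R).
\]
Reflections $s_\gamma$ and translations $t_\nu$ act on weights of level $k$, and correspondingly on functions of index $k$:
\[
(t_\nu F)(\tau,z)=q^{k(\nu,\nu)/2}e^{2\pi ik(\nu,z)}F(\tau,z+\nu\tau),\qquad
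s_{\alpha+s\delta}=t_\nu s_\alpha t_{-\nu}\ \text{ if }(\alpha,\nu)=-s.
\]

An \emph{alcove} is a component of the complement in $\h_\R$ of the hyperplanes $\gamma(\xi)=0$, where $\gamma$ runs over all real roots, even and odd. An alcove $A$ defines a Borel subalgebra, whose real roots are those positive on $A$. Fix an alcove $A_0$ with $0$ in its closure. Let
\[
\theta^{\pm}(\tau,w):=q^{1/8}(e^{\pi iw}\pm e^{-\pi iw})\prod_{j\ge1}(1-q^j)(1\pm q^je^{2\pi iw})(1\pm q^je^{-2\pi iw}),
\]
and define, with products over the even and the odd positive roots of $\g$ respectively,
\[
R_0:=\eta(\tau)^r\prod_{\alpha}\frac{\theta^-(\tau,(\alpha,z))}{\eta(\tau)},\qquad
R_1:=\prod_{\beta}\frac{\theta^+(\tau,(\beta,z))}{\eta(\tau)},\qquad R:=\frac{R_0}{R_1}.
\]
Let $\rho=h^\vee\Lambda_0+\bar\rho-\frac{1}{24}\operatorname{sdim}(\g)\delta$, so that $(\rho,\rho)=0$ \cite{KW94}.

Let $L=L(\lambda)$ be the irreducible module with highest weight $\lambda$ of level $k$. We always assume that
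\[
\kappa:=k+h^\vee\neq0 .
\]
Put $\Lambda:=\lambda+\rho$. Adding a multiple of $\delta$ to $\lambda$, we arrange that $(\Lambda,\Lambda)=0$. Then $\chi:=\ch L$ is the usual normalized character. It converges absolutely for $-\im z/\im\tau\in A_0$ and extends meromorphically to $\HH\times\h$, see Lemma \ref{lem:entire}. We write
\[
N:=R\chi,\qquad D:=R_0\chi=R_1N .
\]

\begin{definition}
The module $L$ is \emph{modular invariant} if, for all matrices in a subgroup of finite index in $\operatorname{SL}_2(\Z)$,
\begin{equation}\label{eq:modular}
\chi\Big(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Big)=e^{\pi ikc(z,z)/(c\tau+d)}\chi(\tau,z).
\end{equation}
\end{definition}

\subsection{Modular and mock modular characters}\label{ss:known}

For affine Lie algebras and for $\osp(1|2n)$, Kac and Wakimoto showed that admissible modules are modular invariant. For affine Lie algebras they conjectured the converse, and they proved it for $\fsl(2)$ \cite{KW88,KW89}.

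Isotropic roots change the picture. The characters of integrable and admissible modules now involve Appell functions \cite{KW94,KW01}, and modularity is recovered by adding non-holomorphic corrections \cite{KW14}. For level one $\fsl(m|n)$-modules this was studied by Bringmann and Ono \cite{BO} and by Bringmann and Folsom \cite{BF}.

No correction is needed at the \emph{boundary levels} $\kappa=h^\vee/u$ of \cite{KRW}, where the admissible characters are theta quotients \cite{GK,KW17}. For $\fsl(2|1)$ their modular transformations were computed in \cite{BHT,Jo}, and ordinary modules at boundary levels are studied in \cite{LW}. Free fields give further examples for $\osp$ at level one \cite[Section 7]{KW01}. These results concern particular families of modules. To our knowledge, no classification among all highest weights was known for a superalgebra with isotropic roots.

\subsection{Odd reflections}\label{ss:odd}

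The following facts are standard \cite{KW01,Se}. The walls of an alcove $A$, always oriented to be positive on $A$, are the simple roots of its Borel subalgebra. The leading term of the expansion of $R$ over $A$ is $\pm e^{\rho_A}$, where $\rho_{A_0}=\rho$ and $2(\rho_A,\gamma)=(\gamma,\gamma)$ for each wall $\gamma$. Crossing a wall $\gamma$ changes $\rho_A$ by $-\gamma$ if $\gamma$ is even, and by $+\gamma$ if $\gamma$ is odd.

An irreducible module with highest weight $\mu$ for $A$ is still a highest weight module after an odd wall $\gamma$ is crossed. Its new highest weight is $\mu$ if $(\mu,\gamma)=0$, and $\mu-\gamma$ otherwise.

The even reflections and the translations $t_\nu$, $\nu\in P$, come from automorphisms of $\hat\g$. We have $s_\gamma R=-R$, $t_\nu R=\pm R$ and $\rho_{A+\nu}=t_\nu\rho_A$.

\subsection{Kazhdan--Lusztig polynomials at positive level}\label{ss:KL}

For a module over an affine Lie algebra, the \emph{numerator} is the character multiplied by the Weyl--Kac denominator. A weight is \emph{shifted} by adding the Weyl vector. We use two results of Kashiwara and Tanisaki in the following combined form.

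\begin{theorem}[{\cite[Theorem 1.1]{KT00}, \cite{KT02}}]\label{thm:KT}
Let $S$ be an irreducible highest weight module over an affine Lie algebra, of positive rational shifted level, with integral Weyl group $W'$. Write its shifted highest weight as $w\mu_0$, with $\mu_0$ dominant for $W'$ and $w\in W'$ shortest possible. Then its numerator is
\[
\sum_y(-1)^{\ell(y)-\ell(w)}Q_{w,y}\,e^{y\mu_0},\qquad Q_{w,y}\in\Z_{\ge0},
\]
where $y$ runs over the shortest representatives of $W'/\operatorname{Stab}(\mu_0)$. If the stabilizer is trivial, then $Q_{w,y}>0$ exactly when $y\geq w$.
\end{theorem}

Here $Q_{w,y}$ is the value at $1$ of the inverse parabolic Kazhdan--Lusztig polynomial denoted by $Q^{J,q}_{w,y}$ in \cite{KT02}.

\section{Main results}

Section \ref{ss:criterion} gives the classification in terms of the highest weight. Section \ref{ss:explicit} lists the modules for $\fsl(m|n)$ and bounds the levels for $\osp(2m|2n)$.

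\subsection{Totally admissible weights}\label{ss:criterion}

Call a real root $\gamma$ \emph{integral} if $(\Lambda,\gamma)\in\Z$ in the case $(\gamma,\gamma)\in\{0,\pm2\}$, and if $(\Lambda,\gamma)\in2\Z$ in the case $(\gamma,\gamma)=\pm4$. For even roots this is the usual condition $(\lambda,\gamma^\vee)\in\Z$, where $\gamma^\vee=2\gamma/(\gamma,\gamma)$.

Let $C(\lambda)$ be the chamber that contains $A_0$ in the arrangement of integral even hyperplanes. Let $V(\lambda)\subset\h_\R$ be the space orthogonal to the finite parts of all integral even roots.

To each alcove $A\subset C(\lambda)$ we attach a weight $\Lambda_A$. Start with $\Lambda_{A_0}=\Lambda$. When passing from $A$ to $A'$ through a wall $\gamma$ of $A$, put
\begin{equation}\label{eq:rule}
\Lambda_{A'}:=\begin{cases}\Lambda_A+\gamma,&\text{if $\gamma$ is odd and }(\Lambda_A,\gamma)=0,\\
\Lambda_A,&\text{otherwise.}\end{cases}
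\end{equation}
By Lemma \ref{lem:alcove}, the result does not depend on the path in $C(\lambda)$.

\begin{definition}\label{def:total}
The weight $\lambda$ is \emph{totally admissible} if $k\in\Q$ and
\begin{itemize}
\item[(a)] $(\Lambda_A,\gamma^\vee)>0$ whenever $\gamma$ is an integral even wall of an alcove $A\subset C(\lambda)$;
\item[(b)] $V(\lambda)$ is spanned by the vectors $\nu\in P\cap V(\lambda)$ with $\Lambda_{A_0+\nu}=t_\nu\Lambda$.
\end{itemize}
\end{definition}

For a Lie algebra we would have $\Lambda_A=\Lambda$ for all $A$. Then (b) would say that $V(\lambda)=0$, and we would recover admissibility in the sense of \cite{KW89}.

\begin{theorem}\label{thm:main}
Let $k\neq-h^\vee$. The module $L(\lambda)$ is modular invariant if and only if $\lambda$ is totally admissible. In that case \eqref{eq:modular} holds on a congruence subgroup.
\end{theorem}

\subsection{The modules and their levels}\label{ss:explicit}

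\begin{theorem}\label{thm:sl}
Let $\g=\fsl(m|n)$ and $k\ne n-m$. Modular invariant modules $L(\lambda)$ of level $k$ exist if and only if
\[
\kappa=\frac{m-n}{u},\qquad u\in\Z_{\geq1},\quad\gcd(u,m-n)=1 .
\]
At such a level there are exactly $u^{m+n-1}$ of them, up to parity and shift of grading. Their characters are
\[
\pm\, q^{\kappa(\beta,\beta)/2}e^{2\pi i\kappa(\beta,z)}\,\frac{R(u\tau,z+\beta\tau)}{R(\tau,z)},\qquad \beta\in P/uP .
\]
\end{theorem}

These are the known boundary admissible characters. What is new is that there are no others.

\begin{theorem}\label{thm:osp}
Let $\g=\osp(2m|2n)$ and let $L(\lambda)$ be modular invariant, with $\kappa=p/u\neq0$ in lowest terms and $u>0$. Then
\[
0<p\le 2(m-n)\quad\text{if }m>n,\qquad\qquad 2(m-n)-2\le p<0\quad\text{if }m\le n .
\]
\end{theorem}

Here the boundary levels do not exhaust the list.

\begin{corollary}\label{cor:osp}
Let $\g=\osp(2m|2n)$ with $m\ge2$. For every $u\geq1$ coprime to $h^\vee+1$, the vacuum module with $\kappa=(h^\vee+1)/u$ is modular invariant.
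\end{corollary}

\begin{remark}
We do not treat the critical level, $\mathfrak{psl}(n|n)$, $\osp(2m+1|2n)$, or the exceptional superalgebras.
\end{remark}

\subsection{Overview of the paper}

Section \ref{sec:prop} collects properties of $\chi$ and shows that modular invariance makes $N$ elliptic. Section \ref{sec:heat} proves the converse by taking residues. The main step is in Section \ref{sec:summand}, where we find an irreducible direct summand of $L$ for one even affine subalgebra. This lets us apply Theorem \ref{thm:KT} in Section \ref{sec:signs} without having a character formula for $L$. Section \ref{sec:negative} treats the remaining even roots. In Section \ref{sec:proofs} we prove the results stated above.

\section{Properties of characters and their numerators}\label{sec:prop}

\begin{lemma}\label{lem:entire}
The series $D$ converges on all of $\HH\times\h$. The function $N=D/R_1$ satisfies
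\begin{equation}\label{eq:heat}
4\pi i\kappa\,\partial_\tau N=\Delta_zN,
\end{equation}
where $\Delta_z$ is the Laplacian of the form $(\,,\,)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:entire}]
Restrict to the sum of $\hat\h$ and the affinizations $\hat\g_i$ of the simple ideals of $\g_{\bar0}$. The Verma module covering $L$ is then filtered by Verma modules. Up to non-negative powers of $q$, their shifted highest weights $\mu$ are exponents of $e^\Lambda R_1$. As $R_1$ is a theta function, they satisfy
\begin{equation}\label{eq:paraboloid}
|\bar\mu|^2\le C(1+|E|)
\end{equation}
for a Hermitian norm on $\h$.

An exponent of $D$ arises from such a $\mu$ by subtracting positive roots of the $\hat\g_i$ so that each Casimir eigenvalue is preserved, and possibly a non-negative multiple of $\delta$. Suppose the roots of $\hat\g_i$ raise $E$ by $E_i\ge0$. Then the square length of the $\g_i$-component changes by a fixed multiple of $E_i$. So \eqref{eq:paraboloid} holds for the exponents of $D$, with a larger $C$.

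The series $D$ converges absolutely at points with arbitrarily small $\im\tau$. Hence its coefficients are $O(e^{\epsilon|E|+C_\epsilon|\bar\mu|})$ for every $\epsilon>0$, and \eqref{eq:paraboloid} gives convergence everywhere.

Finally, the Casimir operator of $\hat\g$ shows that the expansion of $N$ over $A_0$ contains only terms $e^\mu$ with $(\mu,\mu)=0$. Each of them satisfies \eqref{eq:heat}.
\end{proof}

We call a function $F$ \emph{elliptic} if $t_\nu F=F$ and $F(\tau,z+\nu)=F(\tau,z)$ for all $\nu$ in a sublattice of finite index in $P$.

\begin{lemma}\label{lem:elliptic}
Suppose that the vectors $\nu\in P$ with $t_\nu\chi\in\C\chi$ span $\h$. Then $k$ and $\bar\Lambda$ are rational and $N$ is elliptic. The hypothesis holds if $L$ is modular invariant.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:elliptic}]
By Lemma \ref{lem:entire} we may compare Fourier coefficients of $D$. For each such $\nu$, the exponents of $D$ are permuted by a map
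\[
\bar\mu\mapsto\bar\mu+k\nu+(\text{rational}),\qquad E\mapsto E+(\bar\mu,\nu)+\tfrac12k(\nu,\nu)+(\text{rational}),
\]
which multiplies the coefficients by a constant. The exponents lie in one coset of $Q+\Z\delta$, so first $k$ and then $\bar\Lambda$ is rational. The coefficients are integers and the map can be iterated in both directions, so the constant is $\pm1$. Thus $N$ is elliptic.

For the last claim choose a matrix in \eqref{eq:modular} with $c\neq0$, and replace $z$ by $z+(c\tau+d)\nu$ with $\nu\in P$. The left side is multiplied by $e^{2\pi i(\bar\lambda,\nu)}$. Hence $t_{c\nu}\chi\in\C\chi$.
\end{proof}

The next lemma is a form of the character correspondence used by Gorelik and Kac \cite{GK} and by Gorelik and Serganova \cite{GS}. We prove it by localization, as in \cite{Ma}. We write $X_\gamma$ for a root vector. A \emph{$\gamma$-string} of a module is the sum of its weight spaces over a coset of $\Z\gamma$.

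\begin{lemma}\label{lem:alcove}
For $A\subset C(\lambda)$ the weight $\Lambda_A$ is well defined. The irreducible module $L_A$ with highest weight $\Lambda_A-\rho_A$ for $A$ has character $\pm\chi$, expanded over $A$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:alcove}]
We cross one wall $\gamma$ at a time, from $A$ to $A'$. If $\gamma$ is odd, the module does not change, and \eqref{eq:rule} is the rule of Section \ref{ss:odd}.

Let $\gamma$ be even and not integral. The $\gamma$-strings of $L_A$ are finite direct sums of irreducible Verma modules over $\fsl(2)$. On subquotients of $L_A$ the functor $\mathcal TM=M[X_{-\gamma}^{-1}]/M$ is therefore exact and faithful. It turns these Verma modules into lowest weight ones, and
\[
(1-e^{\gamma})\ch\mathcal TM=e^\gamma(1-e^{-\gamma})\ch M .
\]
The analogous functor $\mathcal T'$ for $X_\gamma$ is exact and faithful on subquotients of $\mathcal TL_A$. The module $\mathcal T'\mathcal TL_A$ has the character of $L_A$, so it is irreducible. Hence $\mathcal TL_A$ is irreducible. Its highest weight for $A'$ is $\Lambda_A-\rho_A+\gamma=\Lambda_A-\rho_{A'}$, and as a meromorphic function its character is $-\ch L_A$.

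Independence of the path follows, since $\Lambda_A-\rho_A$ is the leading exponent of $\chi$ over $A$.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $\gamma$ be an integral even wall of $A\subset C(\lambda)$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\Lambda_A,\gamma^\vee)>0$;
\item[(ii)] $X_{-\gamma}$ kills a non-zero vector of $L_A$;
\item[(iii)] $s_\gamma N=-N$.
\end{itemize}
Moreover, for $\nu\in P\cap V(\lambda)$ we have $t_\nu\chi=\pm\chi$ if and only if $\Lambda_{A_0+\nu}=t_\nu\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
By irreducibility, each of (i) and (ii) says that $X_{-\gamma}$ is locally nilpotent on $L_A$. This gives $s_\gamma\chi=\chi$, which is (iii). If (i) fails, the top $\gamma$-string of $L_A$ is a Verma module. Then $D$ has a single term on the corresponding string and cannot be anti-invariant, so (iii) fails.

The twist of $L$ by $t_\nu$ is irreducible, has highest weight $t_\nu\Lambda-\rho_{A_0+\nu}$ for $A_0+\nu$, and has character $t_\nu\chi$. Comparing it with $L_{A_0+\nu}$ gives the last claim.
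\end{proof}

\begin{lemma}\label{lem:positive}
Let $\lambda$ be real, $\tau\in i\R_{>0}$ and $\xi\in C(\lambda)$. Then $D(\tau,-\xi\tau)\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:positive}]
Approach $\xi$ from an alcove $A\subset C(\lambda)$. The even roots vanishing at $\xi$ define a reductive Lie algebra, and none of them is integral. So the highest weight vector of $L_A$ generates an irreducible Verma module over this algebra. At the points in question all exponentials are positive, and therefore
\[
\ch L_A\geq e^{\Lambda_A-\rho_A}\prod_{\gamma}(1-e^{-\gamma})^{-1},
\]
where $\gamma$ runs over the positive even roots vanishing at $\xi$. The factors $1-e^{-\gamma}$ are exactly the factors of $R_0$ that vanish at $\xi$. Hence $|D|$ stays bounded away from $0$.
\end{proof}

\section{Elliptic solutions of the heat equation}\label{sec:heat}

Let $\kappa$ be rational. Denote by $\mathcal S$ the space of meromorphic elliptic solutions of \eqref{eq:heat} whose poles are simple and lie on hyperplanes $(\beta,z)\in\Q+\Q\tau$, with $\beta$ an odd root of $\g$. By a \emph{Jacobi translation} we mean a product of some $t_\nu$ and some shift $z\mapsto z+\nu'$, with $\nu,\nu'$ rational. Jacobi translations preserve $\mathcal S$.

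Take $F\in\mathcal S$ and move one of its polar hyperplanes to $w:=(\beta,z)=0$ by a Jacobi translation. Since $\beta$ is isotropic, there are coordinates in which $\Delta_z=2\partial_w\partial_v+\Delta'$. Here $\partial_v$ is the derivative along $\beta$, and $\Delta'$ is the Laplacian of $\beta^\perp/\C\beta$. Write $F=F_0/w+F_1+\cdots$. The coefficients of $w^{-2}$ and $w^{-1}$ in \eqref{eq:heat} give
\begin{equation}\label{eq:res}
\partial_vF_0=0,\qquad 4\pi i\kappa\,\partial_\tau F_0=\Delta'F_0 .
\end{equation}
So the residue $F_0$ is an elliptic solution on $\beta^\perp/\C\beta$.

The polar set of $F_0$ is invariant under translation along $\beta$, so it comes only from odd roots orthogonal to $\beta$. Apart from $\pm\beta$, these are the odd roots that involve neither index of $\beta$, and distinct hyperplanes of this kind have distinct restrictions. Thus $F_0$ lies in the space $\mathcal S$ for $(m-1,n-1)$, and we can iterate.

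Put $b=\min(m,n)$. After $b$ steps we have pairwise orthogonal odd roots $\beta_1,\dots,\beta_b$, spanning an isotropic space $I$ that contains no further odd roots except their negatives. After a Jacobi translation, the \emph{iterated residue} is
\begin{equation}\label{eq:iterated}
\Big(F\cdot\prod_{l=1}^b(\beta_l,z)\Big)\Big|_{I^\perp}.
\end{equation}
It is a function on $\HH\times I^\perp/I$.

\begin{proposition}\label{prop:res}
Let $0\neq F\in\mathcal S$.
\begin{itemize}
\item[(1)] Some iterated residue of $F$ is non-zero.
\item[(2)] If $\g=\osp(2m|2n)$, then $\kappa(m-n)\geq0$.
\item[(3)] $F$ transforms as a Jacobi form of weight $r/2$ on a congruence subgroup.
\item[(4)] If $F=N$, then every pole lies where $e^\gamma=-1$ for an integral odd root $\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:res}]
A theta function of one variable and negative degree is zero. So a holomorphic elliptic function vanishes unless $\kappa(\,,\,)$ is positive semidefinite. Before each of the $b$ steps the form is indefinite, so there is a pole. This proves (1).

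The last residue is holomorphic, so $\kappa(\,,\,)$ is positive definite on $I^\perp/I$, which may be the zero space. This proves (2).

By \eqref{eq:heat} and ellipticity, the last residue is a finite linear combination of theta series with constant coefficients. Hence it satisfies (3). Suppose by induction that all first residues of $F$ satisfy (3), with weight $r/2-1$. Modulo a period lattice there are finitely many polar hyperplanes. So for $g$ in a sufficiently small congruence subgroup, $F|g$ has the same poles and residues as $F$. The difference $F|g-F$ is holomorphic and elliptic, hence zero. This proves (3).

The poles of $N$ are zeros of $R_1$, so they lie where $e^\gamma=-1$ for an odd root $\gamma=\beta+s\delta$. After the Jacobi translation used above, the shift $z\mapsto z+\beta$ multiplies $N$ by $e^{2\pi i(\Lambda,\gamma)}$. By \eqref{eq:res} this shift fixes the residue. This proves (4).
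\end{proof}

\section{An irreducible direct summand}\label{sec:summand}

In Sections \ref{sec:summand}--\ref{sec:negative} we assume that $L$ is modular invariant. By Lemmas \ref{lem:entire} and \ref{lem:elliptic}, $\Lambda$ is rational and $N\in\mathcal S$.

\begin{lemma}\label{lem:sign}
If $\g=\fsl(m|n)$, then $\kappa>0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
The vector $\nu=n\sum\eps_i-m\sum\phi_j$ is orthogonal to the even roots, and $(\nu,\nu)<0$. For $\tau\in i\R_{>0}$ and $z\in-(A_0+\R\nu)\tau$ the Verma character converges and dominates $\chi$, so $0<N\le e^\Lambda$. Thus $N(\tau,z+j\nu\tau)$ grows at most exponentially in $j$. Ellipticity then forces $\kappa(\nu,\nu)\le0$.
\end{proof}

If $\kappa<0$, we change the sign of the form and interchange the letters $\eps$ and $\phi$. By Lemma \ref{lem:sign} and Proposition \ref{prop:res}(2), we now have $\kappa>0$ and a basis $\eps_1,\dots,\eps_a,\phi_1,\dots,\phi_b$ with $a\geq b$ and $a\ge2$.

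The roots involving only the $\eps_i$ define a subalgebra $\g^+$, which is $\fsl(a)$, $\mathfrak{so}(2a)$ or $\mathfrak{sp}(2a)$. Let $\h^+$ be its Cartan subalgebra. Put
\[
\fa:=\g^+[t,t^{-1}]+\hat\h,\qquad\hat\g=\fa\oplus\fm,
\]
where $\fm$ is the orthogonal complement. The shifted level for $\fa$ is
\[
\varkappa=\kappa+b',
\]
where $b'=b$ for $\fsl$ and $b'=2b$ for $\osp$. The number $b'$ also counts the odd roots of $\g$ with a given $\eps$-part $\pm\eps_i$. The proof of the next proposition rests on the inequality $\varkappa>b'$.

\begin{proposition}\label{prop:summand}
As an $\fa$-module, $L$ has an irreducible direct summand $S$ whose numerator is invariant under $t_\nu$ for all $\nu$ in a lattice spanning $\h^+$.
\end{proposition}

\subsection{The modified Casimir operator}

Choose $\zeta$ in the real span of the $\phi_j$ such that
\begin{itemize}
\item[(Z1)] the even positive roots of $\fm$ are positive at $\zeta$;
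\item[(Z2)] the values at $\zeta$ of distinct odd real roots with the same $\eps$-part differ by more than $1/\varkappa$;
\item[(Z3)] the numbers $1,(\phi_1,\zeta),\dots,(\phi_b,\zeta)$ are linearly independent over $\Q$.
\end{itemize}
To find $\zeta$, start from $(\phi_j,\zeta)=j/b$ for $\fsl$ and from $(\phi_j,\zeta)=(2j-1)/4b$ for $\osp$. Then the values in (Z2) are equally spaced, with gap $1/b'>1/\varkappa$. Move $\zeta$ by the finite Weyl group to obtain (Z1), and perturb it to obtain (Z3).

An \emph{$\fa$-alcove} $B$ is an alcove for the real roots of $\fa$ in the real span of the $\eps_i$. It has its own subalgebras $\fn_B^\pm\subset\fa$ and its own Weyl vector, by which we shift weights. For a shifted weight $\mu$, let $\mu^+$ and $\mu^-$ be the $\eps$-part and the $\phi$-part of $\bar\mu$. Put
\[
x_\mu:=\frac{\mu^+}{\varkappa},\qquad c(\mu):=E-(\mu^-,\zeta)-\frac{(\mu^+,\mu^+)}{2\varkappa}.
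\]
Completing the square gives, for $x$ in the real span of the $\eps_i$,
\begin{equation}\label{eq:square}
\mu(x+\zeta)\le\tfrac12\varkappa(x,x)-c(\mu).
\end{equation}

Up to the factor $-1/2\varkappa$, the function $c$ differs from the Casimir eigenvalue of $\fa$ by a polynomial in elements of $\hat\h$ that commute with $\fa$. So there is an operator $\Omega$, commuting with $\fa$, with the following property. For any $B$, it acts by $c(\mu)$ on $\fn_B^+$-singular vectors and on $\fn^-_B$-coinvariants of shifted weight $\mu$.

For a root $\gamma$ of $\fm$ define its \emph{cost} by
\[
d_\mu(\gamma):=c(\mu+\gamma)-c(\mu)=-\gamma(x_\mu+\zeta)-\frac{(\gamma^+,\gamma^+)}{2\varkappa}.
\]
For rational $\mu$ the cost is never zero, by (Z3). Consider a PBW monomial in root vectors of $\fm$, with roots $\gamma_1,\gamma_2,\dots$. Suppose that $j_e$ of them are odd with $\eps$-part $e\in\{\pm\eps_i\}$. Then
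\begin{equation}\label{eq:fermi}
c\Big(\mu+\sum_l\gamma_l\Big)-c(\mu)\ \geq\ \sum_ld_\mu(\gamma_l)-\frac1\varkappa\sum_e\binom{j_e}{2}.
\end{equation}
The odd roots in a PBW monomial are distinct. By (Z2), the costs of those with the same $\eps$-part are spaced by at least a fixed number greater than $1/\varkappa$.

Apply this to the shifted highest weight of $L$ and to monomials in negative root vectors of $\fm$. The costs are bounded below, only finitely many lie below any bound, and the even ones are positive by (Z1). So the right side of \eqref{eq:fermi} tends to $+\infty$. Applied to the highest weight vector, these monomials span the coinvariants of $L$. Hence $\Omega$ has a least eigenvalue $c_0$ on $L$.

For a module $M$, let $M_0$ be the generalized $c_0$-eigenspace of $\Omega$. We will show that $S:=L_0$ is irreducible.

\subsection{The submodule generated by a singular vector}

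Let $\mathcal C_B$ be the class of $\hat\g$-modules $M$ with finite-dimensional weight spaces and weights in $\lambda+Q+\Z\delta$ that satisfy two conditions:
\begin{itemize}
\item only finitely many weights of $M$ lie above any given weight, in the order defined by the roots of $\fn_B^+$;
\item all eigenvalues of $\Omega$ on $M$ are at least $c_0$.
\end{itemize}

\begin{lemma}\label{lem:generate}
Let $M\in\mathcal C_B$, and let $v\in M_0$ be an $\fn_B^+$-singular weight vector. Then $(U(\hat\g)v)_0=U(\fa)v$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:generate}]
Let $\mu$ be the shifted weight of $v$, so that $c(\mu)=c_0$. We use induction on the number of hyperplanes of $\fa$ that strictly separate $x_\mu$ from $B$.

\emph{The case $x_\mu\in\bar B$.} Let $Y$ be the span of the vectors $X_\gamma v$ with $X_\gamma\in\fm$ and $d_\mu(\gamma)<0$. The even part of $\fm$ commutes with $\fn_B^+$. Passing from an odd root to another by adding a root of $\fn_B^+$ does not increase the cost. So $Y$ is $\fn_B^+$-stable. If $Y\neq0$, it contains a singular vector with eigenvalue less than $c_0$, which is impossible. Thus $Y=0$.

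Put $Z=U(\hat\g)v$. By the PBW theorem, $Z/\fn_B^-Z$ is spanned by the monomials in root vectors of positive cost, applied to $v$. Among the odd roots of such a monomial with $\eps$-part $e$, the $l$-th smallest cost exceeds $(l-1)/\varkappa$. So the right side of \eqref{eq:fermi} is positive unless the monomial is empty. Hence $Z_0/\fn_B^-Z_0$ is spanned by $v$, and $Z_0=U(\fa)v$.

\emph{The inductive step.} Choose a wall $\gamma$ of $B$ with $\gamma(x_\mu)<0$, that is, with $(\mu,\gamma^\vee)<0$. Let $B'$ be the $\fa$-alcove on the other side. Put $X=X_\gamma$ and $U=U(\hat\g)$. We use the twisting functor $\mathcal TM'=M'[X^{-1}]/M'$ and its right adjoint $\mathcal G$, see \cite{Ar,AS}. Thus $\mathcal GM$ is the sum of the weight spaces of $\operatorname{Hom}_U(U[X^{-1}]/U,M)$. An element $\psi\in\mathcal GM$ of weight $\nu$ is the same as a sequence $\psi_j=\psi(X^{-j})\in M_{\nu-j\gamma}$, $j\ge1$, with
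\begin{equation}\label{eq:seq}
X\psi_1=0,\qquad X\psi_{j+1}=\psi_j .
\end{equation}
In particular, both functors commute with restriction to $\fa$.

We first check that $\mathcal GM\in\mathcal C_{B'}$. Take $x$ in the interior of the common facet of $B$ and $B'$. Every shifted weight of $M$ lies below the shifted highest weight $\mu'$ of an irreducible $\fa$-subquotient, and $c(\mu')\geq c_0$. By \eqref{eq:square}, the values of the weights of $M$ at $x+\zeta$ are bounded above. All roots of $\fn^+_B$ except $\gamma$ are positive at $x$. So only finitely many non-zero $\gamma$-strings lie above a given one.

Along a string $c$ tends to $-\infty$ in both directions, so each string contains finitely many of the weights $\mu'$. Therefore each $\gamma$-string of $M$ has finite length over $\fsl(2)$, and $X$ is injective far down the string. By \eqref{eq:seq}, $(\mathcal GM)_\nu$ vanishes for $\nu$ far down a string, and $\psi\mapsto\psi_j$ embeds it in $M_{\nu-j\gamma}$ for large $j$. This gives the finiteness conditions for $B'$.

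On a given string, $\Omega$ acts in both modules through a finite truncation of the Casimir sum that commutes with $X$. So the maps $\psi\mapsto\psi_j$ commute with $\Omega$, which gives the condition on eigenvalues.

Let $\mathbb M_B$ and $\mathbb M_{B'}$ be the Verma modules over $\fa$ with shifted highest weight $\mu$, and let $v_1$ generate $\mathbb M_{B'}$. With the usual normalization of root vectors,
\[
X_{-\gamma}X^{-j}v_1=j\big((\mu,\gamma^\vee)-j\big)X^{-j-1}v_1\neq0\qquad(j\geq1).
\]
So the singular vector $X^{-1}v_1$ generates $\mathcal T\mathbb M_{B'}$. Comparing characters gives $\mathcal T\mathbb M_{B'}\cong\mathbb M_B$. By adjunction, $v$ yields an $\fn_{B'}^+$-singular vector $v'\in\mathcal GM$ of shifted weight $\mu$ with $v'(X^{-1})=v$.

Put $Z'=Uv'$. By induction, $Z'_0=U(\fa)v'$. The image of $\mathcal TZ'\to M$ is a $\hat\g$-submodule containing $v$. Its $c_0$-part is spanned by the $\psi_j$ with $\psi\in Z_0'$. That span is the image of $\mathcal T\mathbb M_{B'}\cong\mathbb M_B$, which is $U(\fa)v$.
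\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:summand}]
The space $S=L_0$ is a direct summand of $L$ over $\fa$. Every non-zero $\fa$-submodule of $S$ contains a singular vector $v$, and $U(\hat\g)v=L$. Lemma \ref{lem:generate} gives $S=U(\fa)v$. So $S$ is irreducible.

The $\fa$-numerator of $L$ is $D$ divided by a series that is constant along $\h^+$. It is therefore invariant under $t_\nu$, acting at level $\varkappa$, for $\nu$ in a lattice spanning $\h^+$. Its terms with $c(\mu)=c_0$ form the numerator of $S$, and these translations preserve $c$.
\end{proof}

\section{Signs in periodic numerators}\label{sec:signs}

\begin{proposition}\label{prop:plus}
The finite parts of the integral roots of $\fa$ span $\h^+$, and $s_\gamma N=-N$ for every integral root $\gamma$ of $\fa$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:plus}]
Apply Theorem \ref{thm:KT} to $S$, or to each tensor factor of $S$ if $\g^+=\mathfrak{so}(4)$. The exponents of the numerator differ by sums of integral roots, so periodicity gives the first claim. Thus $W'$ is a product of affine Weyl groups.

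Shrink the period lattice so that each $t_\nu$ lies in $W'$ and moves each family of parallel integral hyperplanes by an even number of steps. For $\mu=y\mu_0$ as in Theorem \ref{thm:KT}, the length $\ell(y)$ is the number $n(\mu)$ of integral hyperplanes that strictly separate $x_\mu$ from the fundamental $\fa$-alcove. Note that $x_{t_\nu\mu}=x_\mu+\nu$.

Suppose that $\mu_0$ has a non-trivial stabilizer. Take $\mu$ with a non-zero coefficient. The finite parts of the integral roots vanishing at $x_\mu$ form a non-empty root system $\Phi$. Let $\nu$ be a period far from all root hyperplanes, and count $n(t_\nu\mu)$ one parallel family at a time. If $x_\mu$ lies on no member of the family, the parity of the count does not depend on $\nu$. If $x_\mu$ lies on a member, with direction $\alpha\in\Phi$, then the hyperplane through $x_\mu+\nu$ is not counted, and the parity changes with the sign of $(\alpha,\nu)$. Hence
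\[
n(t_\nu\mu)\equiv\text{const}+\#\{\alpha\in\Phi^+:(\alpha,\nu)>0\}\pmod2 .
\]
Take two periods in adjacent chambers of $\Phi$. By Theorem \ref{thm:KT}, the two translates of $\mu$ cannot have the same non-zero coefficient. This contradicts periodicity.

So the stabilizer is trivial. For a regular period $\nu$, a reduced word of $t_\nu$ contains all simple reflections of $W'$, and $\ell(t_\nu^j)=j\ell(t_\nu)$. Hence $t_\nu^j\geq w$ for large $j$. The coefficient of $t_\nu^j\mu_0$ is then non-zero, and by periodicity so is that of $\mu_0$. Therefore $w=1$, and the shifted highest weight $\mu_0$ of $S$ is regular and dominant.

Now let $\gamma$ be a simple integral root of $\fa$. Move from a generic point of $A_0$ along $\h^+$, inside $C(\lambda)$, to an alcove $A$ with wall $\gamma$. We cross only odd walls and non-integral walls of $\fa$. The localizations in the proof of Lemma \ref{lem:alcove} commute with restriction to $\fa$, and that proof applies equally to $S$. So $L_A$ has an irreducible $\fa$-summand with shifted highest weight $\mu_0$. As $(\mu_0,\gamma^\vee)$ is a positive integer, $X_{-\gamma}$ kills a non-zero vector of this summand. Lemma \ref{lem:wall} gives $s_\gamma N=-N$, and these reflections generate $W'$.
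\end{proof}

\section{The remaining even roots}\label{sec:negative}

Write $\kappa=p/u$ in lowest terms, with $p,u>0$.

\begin{proposition}\label{prop:minus}
We have $s_\gamma N=-N$ for every integral even root $\gamma$. Moreover, $p\le2(a-b)$ if $\g^+=\mathfrak{so}(2a)$, and $p\le2(a-b)+2$ if $\g^+=\mathfrak{sp}(2a)$.
\end{proposition}

We prove the proposition in the next two subsections. Choose $z_0\in\h$ on which the odd roots take the values $\pm\frac12$, the roots of $\g^+$ vanish, and all even roots are integers. Put $N^\flat(\tau,z)=N(\tau,z+z_0)$. This shift does not affect anti-invariance under an integral even reflection.

Let $P_0$ be the projection of $\bigoplus\Z\eps_i\oplus\bigoplus\Z\phi_j$ to $\h$. Let $\mathcal V$ be the space of $F\in\mathcal S$ such that
\begin{itemize}
\item $F$ has the same multipliers as $N^\flat$ under the shifts $z\mapsto z+\nu$, $\nu\in P_0$;
\item $F$ has poles only where $e^\gamma=1$ for an integral odd root $\gamma$;
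\item $s_\gamma F=-F$ for the integral roots $\gamma=\pm\eps_i\pm\eps_j+s\delta$, $i\neq j$.
\end{itemize}
By Propositions \ref{prop:res}(4) and \ref{prop:plus}, $N^\flat\in\mathcal V$.

By Proposition \ref{prop:res}(1), a non-zero $F\in\mathcal V$ has a non-zero iterated residue along integral odd roots $\gamma_1,\dots,\gamma_b$. We may take
\begin{equation}\label{eq:match}
\gamma_j=\phi_j\pm\eps_{i(j)}+s_j\delta,\qquad i(1),\dots,i(b)\text{ distinct}.
\end{equation}
After a shift by $P_0$, the hyperplanes are $(\bar\gamma_j,z)=s_j\tau$.

\subsection{The short roots}\label{ss:short}

Let $\gamma=\phi_1\mp\phi_2+s\delta$ be integral and let $F\in\mathcal V$. We claim that $s_\gamma F=-F$.

Otherwise $F'=F+s_\gamma F$ is a non-zero element of $\mathcal V$. Choose roots \eqref{eq:match} for $F'$. Then $\gamma'=\gamma_1\mp\gamma_2-\gamma$ is an integral root of $\fa$, so $w=s_\gamma s_{\gamma'}$ satisfies $wF'=-F'$. Conjugating by a suitable $t_\nu$, we may assume that $\gamma$, $\gamma'$ and all $\gamma_j$ have no $\delta$-term.

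Now $w$ interchanges $\gamma_1$ and $\pm\gamma_2$, fixes the other $\gamma_j$, and acts trivially on $I^\perp/I$. So $F'$ and $wF'$ have the same iterated residue \eqref{eq:iterated}. This residue must then vanish, a contradiction.

The same applies to any pair of indices. For $\g=\fsl(m|n)$ this proves Proposition \ref{prop:minus}.

\subsection{The long roots and the level}

Now let $\g$ be orthosymplectic.

\emph{Step 1: two classes of basis vectors.} By Proposition \ref{prop:plus}, the finite parts of the integral roots of $\fa$ span $\h^+$. They have the form $\pm\eps_i\pm\eps_j$ or $\pm 2\eps_i$, so each $2\eps_i$ is an integer combination of them. Together with \eqref{eq:match}, this gives $(\Lambda,l)\in\frac1{2u}\Z$ for every basis vector $l$.

Split the basis into two classes according to $(\Lambda,l)$ modulo $\frac1u\Z$. Let a class $J$ contain $a_J$ of the $\eps_i$ and $b_J$ of the $\phi_j$. By \eqref{eq:match}, $a_J\geq b_J$.

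Since $\gcd(p,u)=1$, there is a vector $\beta$ such that the numbers $(\beta,l)$ lie in $\frac12\Z$ and are congruent modulo $\Z$ within each class, and the same holds for the numbers $(t_\beta\Lambda,l)$. Replace $\Lambda$, $N^\flat$, $\mathcal V$ and the integral roots by their images under $t_\beta$. The integral roots $\pm l\pm l'+s\delta$ with $l\neq l'$ are now those with $l,l'$ in the same class and $u\mid s$.

We have $t_{2u\eps_i}N^\flat=N^\flat$, since this translation is a product of an even number of integral reflections of $\fa$. Here long roots are used if $\eps_i$ is the only $\eps$ in its class. Add this condition to the definition of $\mathcal V$.

\emph{Step 2: sign changes.} Put $\sigma_l=s_l$ and $\sigma'_l=s_{l+u\delta/2}$. These involutions preserve $\mathcal V$. On $\mathcal V$, the operators $\sigma_{\eps_i}$ and $\sigma'_{\eps_i}$ commute and depend only on the class of $\eps_i$. We claim that, for $\eps_i$ and $\phi_j$ in the same class,
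\begin{equation}\label{eq:opposite}
\sigma_{\phi_j}=-\sigma_{\eps_i},\qquad\sigma'_{\phi_j}=-\sigma'_{\eps_i}\qquad\text{on }\mathcal V .
\end{equation}

Suppose that $0\neq F'\in\mathcal V$ is fixed by $\sigma_{\eps_i}\sigma_{\phi_j}$, and choose roots \eqref{eq:match} for it. Put $\gamma=\phi_j$ and $w=s_\gamma s_{\gamma_j-\gamma}$. Since $u\mid s_j$, the element $w$ acts on $\mathcal V$ as $\sigma_{\eps_i}\sigma_{\phi_j}$. It negates $\gamma_j$, fixes the other roots \eqref{eq:match}, and acts trivially on $I^\perp/I$. As in Section \ref{ss:short}, the iterated residue equals its own negative, a contradiction. The second identity follows in the same way from $\gamma=\phi_j+u\delta/2$.

\emph{Step 3: the zeros.} Put $T=u\tau$, $x_i=(\eps_i,z)$ and $y_j=(\phi_j,z)$. In the variable $w=(l,z)$ we have
\[
(\sigma_lF)(w)=F(-w),\qquad(\sigma_l'F)(w)=e^{2\pi i(l,l)p(T/2-w)}F(T-w).
\]
Fix a class $J$ with $b_J\geq1$. In each variable of $J$, every $F\in\mathcal V$ satisfies $F(w+1)=\omega F(w)$ with the same sign $\omega$. Put $\omega'=(-1)^p\omega$.

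Decompose $N^\flat$ into joint eigenfunctions of all $\sigma_l$ and $\sigma'_l$, and let $F$ be a non-zero component. Suppose that $\sigma_lF=eF$ and $\sigma'_lF=e'F$ for some $l\in J$. Then $F$ is forced to vanish at
\[
w=0,\quad\tfrac12,\quad\tfrac T2,\quad\tfrac{T+1}2\qquad\text{if respectively}\qquad e,\quad e\omega,\quad e',\quad e'\omega'\quad\text{equals }-1 .
\]
Let $H$ be the set of half-periods forced in this way for the variables $x_i$ of $J$. By \eqref{eq:opposite}, the complementary set is forced for the variables $y_j$ of $J$.

Divide $F$ by the product, over both classes, of
\[
\frac{\prod_{i<i',\,\pm}\theta^-(T,x_i\pm x_{i'})\prod_{j<j',\,\pm}\theta^-(T,y_j\pm y_{j'})}{\prod_{i,j,\,\pm}\theta^-(T,x_i\pm y_j)} .
\]
By the definition of $\mathcal V$ and Section \ref{ss:short}, the quotient is holomorphic. In a variable $x_i$, respectively $y_j$, of $J$ it is a theta function for $\Z+T\Z$ of degree
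\begin{equation}\label{eq:degree}
d=p-2(a_J-1)+2b_J,\qquad\text{respectively}\qquad-p-2(b_J-1)+2a_J=4-d .
\end{equation}
Counting zeros gives $|H|\le d$ and $4-|H|\le4-d$. So $|H|=d$ for every component $F$. In particular $d\le4$. As $a_J-b_J\le a-b$, we get $p\le2(a-b)+2$.

If $\g^+=\mathfrak{sp}(2a)$, there are no roots $2\phi_j$, and Proposition \ref{prop:minus} is proved.

\emph{Step 4: the case $\g^+=\mathfrak{so}(2a)$.} Here $a_J\geq2$ by Proposition \ref{prop:plus}. Suppose that for some component either $\omega=1$ and $0\in H$, or $\omega'=1$ and $T/2\in H$.

If $\omega=1$, a set $H$ contains both or neither of $0$ and $\frac12$. If $\omega=-1$, it contains exactly one of them. The same holds for $\omega'$ and the other two half-periods. Since all sets $H$ have the same size, our supposition implies that each of them contains $0$ or $T/2$. So $N^\flat$ vanishes on the set
\[
x_i=0,\qquad x_{i'}=T/2,
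\]
where $\eps_i\neq\eps_{i'}$ lie in $J$. This set lies in no integral hyperplane of $\fa$. Undo the shift by $z_0$ and the translation $t_\beta$, and apply a suitable element of $W'$. We find a zero of $D$ at a point $z=-\xi\tau$ with $\xi\in C(\lambda)$. This contradicts Lemma \ref{lem:positive}.

Hence $d\le2$, and \eqref{eq:degree} gives $p\le2(a-b)$. Moreover, by \eqref{eq:opposite}, for $\phi_j\in J$,
\[
\sigma_{\phi_j}N^\flat=-N^\flat\ \text{ if }\omega=1,\qquad\sigma'_{\phi_j}N^\flat=-N^\flat\ \text{ if }\omega'=1 .
\]
A root $2\phi_j+s\delta$ is integral exactly when $s/u$ is an even integer and $\omega=1$, or $s/u$ is an odd integer and $\omega'=1$. Its reflection acts on $\mathcal V$ as $\sigma_{\phi_j}$ in the first case and as $\sigma'_{\phi_j}$ in the second. This completes the proof of Proposition \ref{prop:minus}. \qed

\section{The classification}\label{sec:proofs}

We return to the notation of Section \ref{ss:char}.

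\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be modular invariant. By Lemma \ref{lem:elliptic}, $k$ is rational and $N$ is elliptic. Proposition \ref{prop:minus} and Lemma \ref{lem:wall} give condition (a). Ellipticity and Lemma \ref{lem:wall} give condition (b).

Conversely, let $\lambda$ be totally admissible. By Lemma \ref{lem:wall}, $\chi$ is invariant under the reflections in the walls of $C(\lambda)$. Hence it is invariant under all integral even reflections. Since $k$ is rational, each integral even hyperplane has parallel integral ones. So $\chi$ is invariant under translations by a lattice spanning $V(\lambda)^\perp$. Condition (b) and Lemma \ref{lem:wall} supply translations spanning $V(\lambda)$, and $\h_\R=V(\lambda)\oplus V(\lambda)^\perp$.

By Lemmas \ref{lem:entire} and \ref{lem:elliptic}, $N\in\mathcal S$. By Proposition \ref{prop:res}(3), $N$ is a Jacobi form of weight $r/2$ on a congruence subgroup. So is $R$, and \eqref{eq:modular} follows.
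\end{proof}

\begin{lemma}\label{lem:dilate}
If the vacuum module with $\kappa=p\in\Z\setminus\{0\}$ is modular invariant, then so is the vacuum module with $\kappa=p/u$, for every $u\ge1$ coprime to $p$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dilate}]
We use the dilation of Kac and Wakimoto \cite{KW89}. This is the isometry that fixes $\h$ and sends $\Lambda_0\mapsto\Lambda_0/u$ and $\delta\mapsto u\delta$. It maps the first weight $\Lambda$ to the second, and it conjugates $t_\nu$ to $t_{u\nu}$. Since $\bar\rho\in P$ and $\gcd(p,u)=1$, it maps the integral roots, even and odd, of the first weight onto those of the second.

The rule \eqref{eq:rule} changes a weight only at integral walls. So the dilation preserves conditions (a) and (b), and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sl}]
Let $L$ be modular invariant, with $\kappa=p/u$ in lowest terms. By Proposition \ref{prop:plus} and \eqref{eq:match}, $(\Lambda,\alpha)\in\frac1u\Z$ for all roots $\alpha$ of $\g$. Choose $\beta\in P$ with $\bar\Lambda-\kappa\beta\in P$. The integral roots for $t_{-\beta}\Lambda$ are then the roots $\alpha+us\delta$, $s\in\Z$.

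By Proposition \ref{prop:minus}, $t_{-\beta}N$ vanishes on the zeros of $R_0(u\tau,z)$. By Proposition \ref{prop:res}(4), its poles lie on the zeros of $R_1(u\tau,z)$. Thus
\[
G(\tau,z):=\frac{(t_{-\beta}N)(\tau,z)}{R(u\tau,z)}
\]
is non-zero, holomorphic and elliptic, of index $(p-h^\vee)/u$. Since the form on $\h$ is indefinite, $p=h^\vee$ and $G$ does not depend on $z$.

The function $R$ is the numerator of the trivial module, so $R(u\tau,z)$ satisfies \eqref{eq:heat}. So does $t_{-\beta}N$. Hence $G$ is constant, and leading coefficients show that $G=\pm1$. This gives the stated level and formula.

Conversely, let $\kappa=h^\vee/u$ in lowest terms. By Lemma \ref{lem:dilate}, applied to the trivial module, the vacuum module $L(\lambda)$ is modular invariant. By the above, its numerator is $\pm R(u\tau,z)$. Given $\beta\in P$, choose $w$ in the integral even Weyl group with $A=w(A_0-\beta)\subset C(\lambda)$. The twist of $L_A$ by $t_\beta w^{-1}$ is an irreducible highest weight module for $A_0$ with character $\pm t_\beta\chi$. Its numerator lies in $\mathcal S$, so it is modular invariant.

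Finally, $t_\beta$ fixes $R(u\tau,z)$ up to sign if $\beta\in uP$. Otherwise it moves the poles, because the odd roots generate $Q$. So there are exactly $|P/uP|=u^{m+n-1}$ modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osp}]
If $\kappa>0$, then $\g^+=\mathfrak{so}(2m)$, and Proposition \ref{prop:minus} gives $0<p\le2(m-n)$. If $\kappa<0$, then $m\le n$ by Proposition \ref{prop:res}(2). In this case $\g^+=\mathfrak{sp}(2n)$, and Proposition \ref{prop:minus} gives $|p|\le2(n-m)+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:osp}]
The vacuum module of level one is the even part of the Fock space of $2m$ neutral fermions and $2n$ symplectic bosons \cite[Section 7]{KW01}. Its character is half the sum of two theta quotients, so it is modular invariant. Now apply Lemma \ref{lem:dilate} with $p=h^\vee+1$.
\end{proof}

\end{document}
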